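\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Genus three surfaces with a screw symmetry]{Triply periodic minimal surfaces of genus three with a screw symmetry of order three or four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the embedded triply periodic minimal surfaces of genus 3 that have a symmetry of order three, or a screw symmetry of order four preserving their sides. They are Schwarz' H, rPD, tP, tD and CLP surfaces and the deformations rGL and tG of the gyroid. This proves a conjecture of H.~Chen. We also show that tG and rGL are single analytic arcs, each of which branches off Schwarz' families at exactly one surface.
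\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the known list of triply periodic minimal surfaces of genus three with a screw symmetry of order three or four is complete.

By a TPMS we mean a connected, non-flat, properly embedded minimal surface $M\subset\R^3$ that is invariant under a lattice of translations. It divides space into two \emph{sides}. Its genus is that of $\Sigma=M/\Lambda$, where $\Lambda$ is the lattice of all translations that preserve $M$ and its sides. The genus is at least 3, and in genus 3 the Gauss map has degree two \cite{Mee90}. We count rotations as screw motions, and the \emph{order} of a screw motion is the order of its linear part.

Five 1-parameter families of genus 3 go back to Schwarz \cite{Sch90}. The H and rPD surfaces have a symmetry of order three, and the tP, tD and CLP surfaces have a screw symmetry of order four. Schoen's gyroid \cite{Sch70} has both, and belongs to none of these families. It lies in two further families, the tetragonal family tG and the rhombohedral family rGL. The latter also contains the Lidinoid \cite{LL90}.

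Our main result says that there is nothing else.

\begin{theorem}\label{thm:main}
Let $M$ be a TPMS of genus 3.
\begin{enumerate}
\item If $M$ has a screw symmetry of order three, then it is an H, rPD or rGL surface.
\item If $M$ has a screw symmetry of order four that preserves its sides, then it is a tP, CLP, tD or tG surface.
\end{enumerate}
\end{theorem}

The first part covers every surface of genus 3 with trigonal, hexagonal or cubic symmetry. The condition on the sides in the second part is necessary: the $\mathrm{t}\Delta$ surfaces of Chen and Weber \cite{CW21a} have a screw symmetry of order four that exchanges the sides.

The proof also tells how the families fit together. Place the screw axis vertically. The fluxes of the closed curves on $M$ form a lattice. The \emph{flux ratio} $\rho$ is the length of its shortest non-zero horizontal vector divided by that of its shortest non-zero vertical vector.

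\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item On each of the families H, tP and CLP, the flux ratio takes every positive value exactly once.
\item On tD (resp.\ rPD) the flux ratio has a single critical point, a minimum with value $\rho_*$. On tG (resp.\ rGL) it takes every value in $(0,\rho_*)$ exactly once, and this family ends at the minimum.
\item In the torus parameter $\tau$ of Section~\ref{sec:unique}, tG is a real analytic graph over $-1<\re\tau<1$, and rGL is a real analytic graph over $-1<\re\tau<1/2$.
\end{enumerate}
\end{theorem}

\medskip

Here is what was known before. The gyroid and the Lidinoid were proved to be embedded by Gro\ss e-Brauckmann and Wohlgemuth \cite{GW96}. Their deformations were found numerically by Fogden, Haeberlein, Lidin and Hyde \cite{FHL93,FH99}. Weyhaupt \cite{Wey08} constructed them near these two surfaces. Chen \cite{Che21} proved that they continue from a saddle tower limit all the way to tD and rPD, where they supply bifurcation branches left open in \cite{KPS18}. Chen and Traizet \cite{CT24} constructed TPMS near saddle tower limits by gluing, with a local uniqueness statement.

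Chen \cite{Che21} conjectured Theorem~\ref{thm:main} for surfaces that have in addition a half-turn about a horizontal axis. We will see that this half-turn is automatic. As a first step he proposed to prove uniqueness for tG and rGL, which Theorem~\ref{thm:structure} provides. The main obstacle to the classification is that the period problem involves arbitrary integers. It has many immersed solutions, and one has to decide which are embedded.

\medskip

Part of our argument resembles the method of Chen and Weber \cite{CW21a,CW21b}. They reduce a period problem to one scalar equation that has a classical family as its trivial solution. The behavior of this equation at the ends of the parameter range forces a second branch, and the junction appears once the trivial solution is divided out. In our setting the scalar function is \emph{harmonic}, and its conjugate is $\log\rho$. The behavior at the ends then also bounds the number of branches from above. Every embedded solution can be deformed, with decreasing $\rho$, until it degenerates. Only saddle towers occur in this limit, and embeddedness leaves only three or four ways to arrive there. The known families use up all of them.

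Following the flux to a degenerate limit is an idea of Meeks, P\'erez and Ros \cite{MPR98}. The quotient torus is used as in \cite{Wey08,Che21}, and the number $\sigma$ in Section~\ref{sec:limits} plays the role of the phase difference in \cite{CT24}. The proofs do not use the existence results for tG and rGL, and involve no numerical computation.

\medskip

The paper is arranged as follows.

Section~\ref{sec:period} derives the Weierstrass data, expresses the periods by Legendre functions, and introduces a discrete invariant $\nu$. In Section~\ref{sec:embedded} we show that the embedded solutions form a graph, and in Section~\ref{sec:limits} we study its ends. Section~\ref{sec:count} bounds the number of solutions with given $\nu$ and $\rho$. In Section~\ref{sec:unique} we find the non-trivial branch and prove its uniqueness. Section~\ref{sec:junction} joins it to Schwarz' families and completes both proofs.

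\section{Weierstrass Data and the Period Condition}\label{sec:period}

Throughout the paper,
\[
n\in\{3,4\},\qquad \mu=1/n,\qquad \zeta=e^{2\pi i\mu},\qquad \kappa=2\cos\pi\mu .
\]
Let $M$ be a TPMS of genus 3 with a vertical screw symmetry $S$ through the angle $2\pi/n$ that preserves the sides. For $n=3$ the last condition is no restriction, as we may replace $S$ by $S^4$. We identify $\R^3$ with $\C\times\R$. In terms of the Gauss map $G$ and the height differential $dh$, the surface is parameterized by
\begin{equation}\label{eq:weierstrass}
\Big(\frac12\,\overline{\int G^{-1}dh}-\frac12\int G\,dh,\ \re\int dh\Big).
\end{equation}

\begin{proposition}
After a rotation about the vertical axis, there are $x\in\C\setminus\{\pm1\}$ and $c\in\C\setminus\{0\}$ such that, with $z=e^{i\mu t}$,
\begin{equation}\label{eq:data}
\Sigma:\ W^2=\cos t-x=\frac{z^n+z^{-n}}2-x,\qquad G=z,\qquad dh=\frac{c\,dt}{2\sqrt2\,\pi W}.
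\end{equation}
The screw motion acts by $S(z,W)=(\zeta z,W)$.
\end{proposition}

\begin{proof}
The eight branch values of $G$ are invariant under multiplication by $\zeta$. So they consist of two orbits of length $n$, together with $0$ and $\infty$ if $n=3$. Writing $G=\ell z$ for a suitable constant $\ell$, we obtain the stated equation of $\Sigma$. A rotation makes $\ell$ positive. Since $dh$ and $G^{\pm1}dh$ are holomorphic, $dh$ has the stated form. It is invariant under $S$, which determines the action of $S$.

The surface $\Sigma$ bounds a domain in $\R^3/\Lambda$, so its unit normal has integral zero. The vertical component of this identity is $\int(|G|^2-|G|^{-2})|dh|^2=0$. The involution $(z,W)\mapsto(1/z,W)$ preserves $|dh|$. Hence $(\ell^2-\ell^{-2})\int|z|^2|dh|^2=0$, and $\ell=1$.
\end{proof}

This involution is the horizontal half-turn mentioned in the introduction.

Conversely, every pair $(x,c)$ defines a multivalued minimal immersion. Let $\Pi\colon H_1(\Sigma,\Z)\to\C\times\R$ be the period map of \eqref{eq:weierstrass}. Real factors in $c$ only scale the surface. Replacing $(x,c)$ by $(-x,ic)$ amounts to $t\mapsto t+\pi$ and rotates it. We let $\cE$ be the set of pairs $(x,c)$, modulo these two operations, for which the image $\Lambda$ of $\Pi$ is a lattice and $\Sigma\to\R^3/\Lambda$ is an embedding. The \emph{conjugation} $(x,c)\mapsto(\bar x,\bar c)$ acts on $\cE$ and replaces a surface by a congruent one.

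Schwarz' surfaces are embedded and form the following arcs in $\cE$; see \cite{Sch90,Mee90,CW21b}.
\begin{equation}\label{eq:schwarz}
\begin{array}{llll}
n=3: & \text{H} & x>1, & c\in\R,\\
 & \text{rPD} & x\in i\R, & c\in e^{i\pi/4}\R,\\[2pt]
n=4: & \text{tP} & x>1, & c\in\R,\\
 & \text{CLP} & -1<x<1, & c\in\R,\\
 & \text{tD} & x>1, & c\in i\R.
\end{array}
\end{equation}
We write $\cD$ for the arc rPD if $n=3$, and for the arc tD if $n=4$.

\medskip

We now compute the periods. Let $p=P_{\mu-1/2}$ and $p_0=P_{-1/2}$ be the Legendre functions, for which we refer to \cite[Chapters 14 and 15]{DLMF}. They are positive on $(-1,\infty)$ and equal to $1$ at $x=1$. Put
\[
a=c\,p(x),\qquad b=ic\,p(-x),\qquad a_0=c\,p_0(x),\qquad b_0=ic\,p_0(-x).
\]
For $x=\cos\alpha$ with $0<\alpha<\pi$, let $A$ and $B$ be the closed lifts to $\Sigma$ of the $t$-segments $[-\alpha,\alpha]$ and $[\alpha,2\pi-\alpha]$. With suitable orientations, the Mehler--Dirichlet integral gives
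\begin{equation}\label{eq:periods}
\int_A G^{\pm1}dh=a,\quad \int_B G^{\pm1}dh=e^{\pm i\pi\mu}b,\quad \int_A dh=a_0,\quad \int_B dh=b_0 .
\end{equation}
For other $x$ we transport $A$ and $B$ along any path in $\C\setminus\{\pm1\}$, and continue the four functions along the same path. Then \eqref{eq:periods} remains true.

\begin{proposition}\label{prop:period}
The numbers $a,b$ are linearly independent over $\R$, and so are $a_0,b_0$. The image of $\Pi$ is a lattice if and only if there are non-zero integer pairs $(m,l)$ and $(m_0,l_0)$ with
\begin{equation}\label{eq:relations}
\im(m\kappa a+lb)=0,\qquad \re(m_0a_0+l_0b_0)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The forms $G\,dh$, $dh$ and $G^{-1}dh$ are eigenvectors of $S$ with eigenvalues $\zeta$, $1$ and $\bar\zeta$. So $H_1(\Sigma,\Q)=V_0\oplus V_1$, where $V_0$ is the fixed space of $S$ and has dimension two, and $V_1$ is a vector space of dimension two over $\Q(\zeta)$. The map $\Pi$ is vertical on $V_0$. On $V_1$ it is horizontal and $\Q(\zeta)$-linear.

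For $-1<x<1$ the ratios $b/a$ and $b_0/a_0$ are imaginary and non-zero. The map $\gamma\mapsto(\int_\gamma G\,dh,\overline{\int_\gamma G^{-1}dh})$ is $\Q(\zeta)$-linear on $V_1$, and sends the components of $A$ and $B$ to the independent vectors $(a,\bar a)$ and $e^{i\pi\mu}(b,\bar b)$. Hence the components of $A$ and $B$ are bases of both $V_0$ and $V_1$. This persists under transport.

Since $1+\zeta=\kappa e^{i\pi\mu}$, the horizontal periods of $A+SA$ and $B$ are
\begin{equation}\label{eq:horizontal}
-ie^{i\pi\mu}\kappa\im a\qquad\text{and}\qquad -ie^{i\pi\mu}\im b .
\end{equation}
The vertical periods of $A$ and $B$ are $\re a_0$ and $\re b_0$. The image of $\Pi$ spans $\R^3$, because a non-zero harmonic form has a non-zero period. So $(\im a,\im b)\ne0$ and $(\re a_0,\re b_0)\ne0$ for every $c$, which proves the first claim. The image is a lattice exactly if it has rank three, that is, if $\Pi$ has a kernel on both $V_0$ and $V_1$. As $\Q(\zeta)\cap\R=\Q$, this is \eqref{eq:relations}.
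\end{proof}

For fixed integers, we can eliminate $c$ by forming the quotient
\[
R(x)=\frac{m\kappa a+lb}{m_0a_0+l_0b_0}.
\]
This function is holomorphic and has no zeros. It is not constant, because numerator and denominator solve different Legendre equations. The conditions \eqref{eq:relations} can be met exactly when
\begin{equation}\label{eq:period}
\re R(x)=0,
\end{equation}
and then $c$ is unique up to a real factor. Thus the period problem asks for a level set of the harmonic function $\arg R$.

Along such a level set the kernel $K$ of $\Pi$ is constant. The flux ratio is
\[
\rho=\min_{0\ne\gamma\in K\cap V_1}\Big|\int_\gamma G\,dh\Big|\ \Big/\ \min_{0\ne\gamma\in K\cap V_0}\Big|\int_\gamma dh\Big| .
\]
Here $K\cap V_1$ is a lattice in the $\Q(\zeta)$-line spanned by the component of $m(A+SA)+lB$, and $K\cap V_0$ is a lattice in the line spanned by the component of $m_0A+l_0B$. Hence \emph{$\rho$ is a constant multiple of $|R|$ along the level set.}

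\medskip

We need one more invariant. The form $dh$ descends to the torus $T=\Sigma/S$, a double cover of the $z^n$-sphere. For $-1<x<1$, the images of $A$ and $B$ in $T$ make up the preimage of the unit circle, so their sum vanishes modulo 2. They cross twice and are independent, so their intersection number is $\pm2$. Therefore $A$ and $(A+B)/2$ form a basis of $H_1(T,\Z)$. Put
\[
L=\Z\re a_0+\Z\re\frac{a_0+b_0}2,\qquad L'=\{h\in\R\mid(0,h)\in\Lambda\}.
\]
Clearly $L'\subset L$. The preimage in $\Sigma$ of a cycle in $T$ lies in $V_0$, so $nL\subset L'$. When the periods close, $L$ is infinite cyclic, and
\[
\nu=[L:L']\quad\text{divides } n .
\]
This index is also constant along the level set. Both $\rho$ and $\nu$ are invariant under conjugation.

\section{The Space of Embedded Solutions}\label{sec:embedded}

Embeddedness enters through the regular neighborhood theorem of Meeks and Rosenberg \cite{MR08}: if the principal curvatures of a properly embedded minimal surface in $\R^3$ are at most $C$ in absolute value, then its normal exponential map is an embedding on the vectors of length less than $1/C$.

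\begin{lemma}\label{lem:chord}
Let a surface in $\cE$ have principal curvatures bounded by $C$. If two of its points have distance $d<1/C$ in $\R^3/\Lambda$, then their distance in $\Sigma$ is at most $2d$.
\end{lemma}

\begin{proof}
The segment between them stays within $1/(2C)$ of the surface. There the normal projection to the surface is defined and stretches lengths by at most $2$.
\end{proof}

\begin{proposition}\label{prop:graph}
The part of $\cE$ over a compact subset of $\C\setminus\{\pm1\}$ is compact. Near each of its points, $\cE$ coincides with the solution set of \eqref{eq:period} for one fixed choice of the integers.
\end{proposition}

\begin{proof}
Let $x$ range over a closed disk in $\C\setminus\{\pm1\}$, transport $A$ and $B$ over the disk, and take $|c|=1$. The induced metrics form a compact family. So their curvatures are bounded, and the lengths of non-contractible loops are bounded from below. By Lemma~\ref{lem:chord}, a short non-zero vector of $\Lambda$ is the period of a short loop, and this loop is not contractible. Hence, for the surfaces in $\cE$, all non-zero vectors of $\Lambda$ are longer than some fixed $\delta>0$.

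The lattice contains the vertical vectors $n\re a_0$ and $n\re b_0$. It also contains the two parallel horizontal vectors obtained by multiplying \eqref{eq:horizontal} by $1-\zeta$. All four are bounded. In each pair, both are thus bounded integer multiples of one lattice vector. So the slopes $[\re a_0:\re b_0]$ and $[\kappa\im a:\im b]$ take only finitely many values on this part of $\cE$. Being continuous functions of $(x,c)$, they are locally constant on $\cE$, and every limit point of $\cE$ satisfies \eqref{eq:relations}.

For fixed integers, the lattice and the immersion vary continuously along the solution set. Embeddedness is an open condition there. It is also closed: if two points had the same image in the limit, their distance in $\Sigma$ would tend to zero by Lemma~\ref{lem:chord}. Both claims follow.
\end{proof}

In particular, a connected set of solutions of \eqref{eq:period} lies in $\cE$ as soon as one of its points does. This principle is also used in \cite{Wey08,Che21}.

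Near a point $q\in\cE$ we can write $R=R(q)\exp(\xi^k)$ in a holomorphic coordinate $\xi$. We call $k\ge1$ the \emph{multiplicity} of $q$. Then $\cE$ is locally the star $\im\xi^k=0$. Of its $2k$ arcs, $k$ are \emph{ascending} and $k$ are \emph{descending}, meaning that $\rho$ strictly increases or decreases as we leave $q$.

\section{Limits of Embedded Solutions}\label{sec:limits}

Consider a path in $\cE$ that leaves every compact set. By Proposition~\ref{prop:graph} and the identification $(x,c)\sim(-x,ic)$, we may assume that $x\to1$ or $x\to\infty$. We transport $A$ and $B$ from $(-1,1)$ through the upper half plane to a point near the limit, and from there along the path. The integers in \eqref{eq:relations} are then constant.

\begin{proposition}\label{prop:limits}
Along the path $\rho\to\infty$, unless $x\to1$ and $a$ is real. In that case $\rho\to0$, the number
\[
\sigma=\frac{\re(a_0+b_0)}{2\re a_0}
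\]
is a rational constant, and the following hold.
\begin{enumerate}
\item The tail of the path lies on a simple arc that depends only on $\sigma$ modulo $1$. Conjugation replaces $\sigma$ by $-\sigma$ modulo $1$.
\item The invariant $\nu$ is the denominator of $\sigma$.
\end{enumerate}
\end{proposition}

We treat the two limits in turn, and then prove the last two statements.

\begin{proof}[The limit $x\to\infty$]
In the upper half plane we have $p(x)\sim Cx^{\mu-1/2}$ with $C>0$, and hence $ip(-x)\sim-Ce^{-i\pi\mu}x^{\mu-1/2}$. Since $e^{-i\pi\mu}$ is not real, these leading terms do not cancel in the numerator of $R$. The Frobenius expansions of the two Legendre equations at infinity then give, uniformly in $\arg x$,
\[
R=\frac{C_0\,x^\mu\,(1+o(1))}{C_1\log x+C_2},\qquad C_0\ne0,\quad (C_1,C_2)\ne(0,0).
\]
The argument of the denominator is bounded, and $\arg R$ is constant along the path. So $\arg x$ is bounded, and $|R|\to\infty$.
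\end{proof}

\begin{proof}[The limit $x\to1$]
Put $s=-\log(1-x)$. The logarithmic expansion of the hypergeometric function gives, uniformly in $\im s$,
\begin{equation}\label{eq:cusp}
\begin{gathered}
\frac{a_0}a=1+O(e^{-s}),\qquad \frac{b_0}{a_0}=\frac i\pi\big(s+s_0+O(e^{-s})\big),\\
\frac ba=\frac{i\kappa}{2\pi}\big(s+s_1+O(e^{-s})\big),
\end{gathered}
\end{equation}
with real constants $s_0,s_1$. The error terms are holomorphic functions of $e^{-s}$, real when $e^{-s}$ is real. If $l$ and $l_0$ are both zero or both non-zero, then $R$ has a non-zero real limit, contradicting \eqref{eq:period}. If $l\ne0=l_0$, then $|R|\to\infty$. In the remaining case $l=0\ne l_0$, which occurs exactly when $a$ is real, we have $R\to0$. Moreover, $\re b_0/\re a_0=-m_0/l_0=2\sigma-1$.
\end{proof}

\begin{proof}[Proof of (1)]
Scale so that $a=1$. The remaining period condition reads
\[
\re\big(a_0w\big)=0,\qquad w=\frac{b_0}{a_0}+1-2\sigma .
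\]
By \eqref{eq:cusp} it implies $|\re w|=O(e^{-\re s})|\im w|$, where $\im w=\re s/\pi+O(1)$. Hence $\im s\to\pi(1-2\sigma)$. On a horizontal strip around this value, the $s$-derivative of $a_0w$ tends to $i/\pi$. So the strip contains at most one solution for each large $\re s$. This gives the arc. Replacing $s$ by $s+2\pi i$ changes $\sigma$ by $1$ and does not change the surface. Conjugation changes the sign of $\im s$, and so replaces $\sigma$ by $1-\sigma$.
\end{proof}

\begin{proof}[Proof of (2)]
We have $L=(\Z+\Z\sigma)\re a_0$, so we must show that $L'=\Z\re a_0$. Since $\Pi(A)=(0,\re a_0)$, the group $L'$ is generated by $\re a_0/j$ for an integer $j\ge1$, which is constant along the path. Assume that $j\ge2$. With $a=1$ we have $c\to1$ and $\re a_0\to1$.

The principal curvatures have absolute value
\[
\frac{4|dG/G|}{(|G|+|G|^{-1})^2|dh|}\le\text{const}\cdot\frac{|\cos t-x|^{1/2}}{e^{2\mu|\im t|}} .
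\]
As $2\mu\ge1/2$, they are bounded along the path. Fix a small $\varepsilon>0$. On a lift of the annulus $\varepsilon/2\le|t|\le2\varepsilon$, and for $x$ close enough to $1$, the data \eqref{eq:data} satisfy
\[
G=1+O(\varepsilon),\qquad dh=\pm(1+O(\varepsilon))\frac{dt}{2\pi it}.
\]
This annulus is part of a wing of a saddle tower. By \eqref{eq:weierstrass}, the images of $t=\varepsilon$ and $t=\varepsilon e^{2\pi i/j}$ differ by $(0,\pm1/j)+O(\varepsilon)$. So their distance in $\R^3/\Lambda$ is $O(\varepsilon)$. On the other hand, the induced metric on the annulus is at least $|dh|\ge|dt|/(4\pi|t|)$. Hence their distance in $\Sigma$ is at least $\min(\log2,2\pi/j)/(4\pi)$. For small $\varepsilon$ this contradicts Lemma~\ref{lem:chord}.
\end{proof}

\section{Counting the Solutions}\label{sec:count}

Let $\cE_\nu$ be the part of $\cE$ with a given value of $\nu$. It is a union of components.

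\begin{theorem}\label{thm:count}
For every $\rho_0>0$, the number of points of $\cE_\nu$ with $\rho=\rho_0$, counted with multiplicity, is at most one if $\nu\le2$, and at most two if $\nu=n$.
\end{theorem}

\begin{proof}
Take finitely many distinct descending arcs that start at such points, and parameterize them by $\rho$. Extend them simultaneously to paths in $\cE_\nu$, on a maximal interval $(\rho_1,\rho_0]$, so that any two agree only at isolated values of $\rho$.

Suppose that $\rho_1>0$. By Proposition~\ref{prop:limits}, none of the paths leaves every compact set. So each of them accumulates at a point of $\cE_\nu$. By the local description of $\cE$, it converges to this point along an ascending arc. Different paths use different ascending arcs. Every point has as many descending arcs as ascending ones, so all the paths can be extended. This contradicts maximality.

Hence $\rho\to0$ along each path, and its tail lies on one of the arcs in Proposition~\ref{prop:limits}(1). Two paths on the same arc would agree for all small $\rho$. So the number of paths is at most the number of fractions modulo $1$ with denominator $\nu$.
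\end{proof}

Schwarz' surfaces already exhaust most of this bound.

\begin{proposition}\label{prop:classical}
The set $\cE_1$ is the H family if $n=3$ and the tP family if $n=4$. For $n=4$, the set $\cE_2$ is the CLP family. Each of these arcs is mapped bijectively onto $(0,\infty)$ by $\rho$.

The arc $\cD$ lies in $\cE_n$, and $\rho$ attains its minimum $\rho_*$ on $\cD$ at a single point $q_*$. This point has multiplicity two, and all other points of $\cD$ have multiplicity one. Every point of $\cE_n$ with $\rho\ge\rho_*$ lies on $\cD$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:limits} to the ends of the arcs \eqref{eq:schwarz}.

On H and tP, the period $a$ is real near $x=1$, and $\im s=\pi$. So $\rho\to0$ there, $\sigma=0$ and $\nu=1$. At the other end $x\to\infty$, so $\rho\to\infty$. On CLP, $a$ is real and $b_0$ is imaginary. So $\rho\to0$ as $x\to1$, with $\sigma=1/2$ and $\nu=2$. The other end is equivalent to $x\to1$ with $a$ imaginary, where $\rho\to\infty$. Thus $\rho$ takes all positive values on each of the three arcs, and the first claims follow from Theorem~\ref{thm:count}.

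The arc $\cD$ is disjoint from these arcs, so it lies in $\cE_n$. At each of its ends, either $x\to\infty$, or $x\to1$ with $a$ imaginary. Hence $\rho\to\infty$ at both ends, and $\rho$ has a minimum at some $q_*\in\cD$. Both halves of $\cD$ are ascending at $q_*$, so the multiplicity of $q_*$ is at least two. Every value above $\rho_*$ is taken on both halves. By Theorem~\ref{thm:count} there is no room for other points or higher multiplicities.
\end{proof}

The two descending arcs at $q_*$ are the non-trivial branch. It remains to follow them.

\section{Uniqueness of the Non-Trivial Solutions}\label{sec:unique}

We put $\tau=-a_0/(a_0+b_0)$ and choose $c=c(\tau)$ so that $a_0+b_0=1$. Then $a_0=-\tau$, $b_0=\tau+1$, and $T=\C/(\frac12\Z+\tau\Z)$. For $-1<x<1$ we have
\[
\tau=\frac{iy}{1-iy},\qquad y=\frac{p_0(x)}{p_0(-x)}\in(0,\infty).
\]
The modular function $\lambda$ satisfies $\lambda(iy)=(1+x)/2$, so
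\[
x=\frac2{\lambda(\tau)}-1 .
\]
Thus $\tau$ is the torus parameter of \cite{Che21}. It ranges over the upper half plane, the universal cover of $\C\setminus\{\pm1\}$, and all periods are single valued functions of $\tau$. Note that $x(\tau+1)=-x(\tau)$ and $x(-\bar\tau)=\overline{x(\tau)}$.

Write $\psi(\tau)=b$ and $r=n/2-1$. We choose the integers in \eqref{eq:relations} so that, up to a constant real factor,
\[
R=\frac{\psi(\tau)}{\tau-r},
\]
and we study this function on
\[
\Omega=\{\tau\mid\im\tau>0,\ -1<\re\tau<r,\ |\tau\pm\tfrac12|>\tfrac12\}.
\]

\begin{theorem}\label{thm:unique}
On every vertical line between $\re\tau=-1$ and $\re\tau=r$, the period condition $\re R=0$ has exactly one solution in $\Omega$. The solutions form a real analytic graph $\Gamma$, on which $R'\ne0$.
\end{theorem}

The key step is the following monotonicity.

\begin{proposition}\label{prop:monotone}
In $\Omega$ we have $\re(R'/R)>0$. In other words, $\arg R$ strictly increases with $\im\tau$.
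\end{proposition}

We prove this by the minimum principle, and begin with a differential equation. Let $u$ solve the Legendre equation of $p$. Let $v$ and $v_1$ be independent solutions of that of $p_0$, and put $\eta=v_1/v$. Then $(1-x^2)v^2\eta_x$ is constant, and $((1-x^2)v^2(u/v)_x)_x=-\mu^2uv$. Therefore
\begin{equation}\label{eq:ode}
(u/v)_{\eta\eta}=-\mu^2\frac{x_\eta^2}{1-x^2}\,(u/v).
\end{equation}
In particular $\psi''=-Q\psi$, where $Q=\mu^2x'(\tau)^2/(1-x^2)$.

\begin{lemma}\label{lem:lines}
We have $\arg\psi=\pi/2$ on the line $\re\tau=-1$, and $\arg\psi=0$ on the line $\re\tau=r$. As $\im\tau\to\infty$ in $\Omega$,
\[
\arg\psi=\frac\pi2-\pi\mu(\re\tau+1)+o(1),\qquad \frac{\psi'}\psi\to-i\pi\mu .
\]
\end{lemma}

\begin{proof}
On $\re\tau=-1$ we have $x<-1$ and $\psi=(\tau+1)p(-x)/p_0(-x)$. This is positive imaginary and unbounded.

The function $Q$ has period $1$, is real on the imaginary axis, and tends to $\pi^2\mu^2$ at infinity. So the equation has a basis of solutions
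\[
\psi_\pm=e^{\mp i\pi\mu(\tau+1)}\Big(1+\sum_{j\ge1}c_j^\pm e^{2\pi ij\tau}\Big),\qquad c_j^\pm\in\R .
\]
Both are real on $\re\tau=-1$ and imaginary on $\re\tau=r$. Hence $\psi=i(C_+\psi_++C_-\psi_-)$ with real $C_\pm$ and $C_+>0$. Since $\psi$ has no zeros, all claims follow.
\end{proof}

To describe $\psi$ on the circular part of $\partial\Omega$, consider for $-1<x<1$ the functions
\[
f(y)=\frac{p(-x)}{p_0(-x)},\qquad g(y)=\frac{p(x)}{p_0(-x)}=yf(1/y).
\]
They are positive solutions of \eqref{eq:ode} with $\eta=y$. So they are concave on $(0,\infty)$, and hence increasing. We have $f(\infty)=1$, and $f(0)=\kappa/2$ by \eqref{eq:cusp}. Concavity now gives
\begin{equation}\label{eq:fg}
0\le e(y):=\frac{yf'}f\le1-\frac\kappa2\le\frac12,\qquad g\ge\frac{\kappa y}2,\qquad g'\ge\frac\kappa2,\qquad fg'-gf'=\frac\kappa2 .
\end{equation}
The constant Wronskian is evaluated at $y=0$.

On the left semicircle of $\partial\Omega$ we have
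\begin{equation}\label{eq:left}
\tau=\frac{iy}{1-iy},\qquad \psi=\frac{f}{1-iy}.
\end{equation}
Passing through $\Omega$ to the right circle, $x$ turns once clockwise around $1$. By \eqref{eq:cusp}, this adds $i\kappa p(x)$ to $p(-x)$ and $2ip_0(x)$ to $p_0(-x)$. So on the right circle
\begin{equation}\label{eq:right}
\tau=\frac{iy}{1+iy},\qquad \psi=\frac{f+i\kappa g}{1+iy}.
\end{equation}
The part of this circle in $\partial\Omega$ is $0<y<\infty$ if $n=4$, and $0<y\le1$ if $n=3$.

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
The function
\[
U=\re\frac{R'}R=\re\frac{\psi'}\psi+\re\frac1{r-\tau}
\]
is harmonic in $\Omega$, and its last term is positive there.

We first check that $U$ is bounded from below. At infinity this follows from Lemma~\ref{lem:lines}. At the real points of $\partial\Omega$, the coefficient $Q$ tends to zero within $\Omega$, because $1-x^2$ decays exponentially. So $\psi$ and $\psi'$ extend continuously to these points. By \eqref{eq:left} and \eqref{eq:right}, $\psi(0)=\kappa/2$, and $\psi(1)=1$ if $n=4$. At $\tau=-1$ we have $\psi=0$ and $\psi'=1$, so that $\psi'/\psi=1/(\tau+1)+O(1)$, and $\re 1/(\tau+1)>0$. It therefore suffices to show that $U\ge0$ on the rest of $\partial\Omega$, with strict inequality somewhere.

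By Lemma~\ref{lem:lines}, $U>0$ on $\re\tau=-1$ and $U=0$ on $\re\tau=r$. On the left semicircle, \eqref{eq:left} gives $\re(\psi'/\psi)=1-2e(y)\ge0$.

On the right circle, put $N=f^2+\kappa^2g^2$. From \eqref{eq:right} and the Wronskian we get
\[
\re\frac{\psi'}\psi=-1+\frac{yN'+\frac12\kappa^2(1-y^2)}{N}.
\]
If $n=4$, then $\kappa^2=2$ and $\re 1/(r-\tau)=1$. By \eqref{eq:fg}, $N'\ge4gg'\ge2y$. Hence $U\ge(1+y^2)/N>0$.

If $n=3$, then $\kappa=1$ and $0<y\le1$, and
\[
U=\frac{yN'-N+\frac12(1-y^2)}N+2\,\frac{1-y^2}{1+y^2}.
\]
Write $e=e(y)$, $e^*=e(1/y)$ and $f^*=f(1/y)\ge f$. Then $g=yf^*$ and $yg'/g=1-e^*$. The Wronskian identity becomes $1-e-e^*=1/(2ff^*)$. Consequently
\[
yN'-N=(e-e^*)N-\frac{f^2-y^2{f^*}^2}{2ff^*}\ \ge\ (e-e^*)N-\frac{1-y^2}2 .
\]
With $\beta=-\log y\ge0$, this gives $U\ge e-e^*+2\tanh\beta$. Concavity of $f$ implies $ye'(y)\le e-e^2\le1/4$ for all $y>0$. Together with \eqref{eq:fg}, we obtain
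\[
e^*-e\le\tfrac12\min(\beta,1)\le2\tanh\beta .
\]
So $U\ge0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let
\[
\Phi=\arg\psi-\arg(\tau-r)+\frac\pi2 ,
\]
so that the period condition is $\Phi\in\pi\Z$. On each of the vertical lines, $\Phi$ is strictly increasing. By Lemma~\ref{lem:lines}, its limit at infinity lies in $(0,\pi/2)$. We claim that its value at the lower end lies in $[-\pi/2,0)$.

On the left semicircle, $\arg\psi=\arg(\tau+1)$. The segment $[-1,r]$ is seen from $\tau$ under an obtuse angle, which gives the claim. At $\tau=0$ we have $\Phi=-\pi/2$. On the right circle, \eqref{eq:right} yields
\[
\Phi=\arctan\frac{\kappa g}f-\frac\pi2\quad(n=4),\qquad
\Phi=\arctan\frac gf+\arctan y-\frac\pi2\quad(n=3).
\]
In the second case $y<1$, and $g<f$ because $g/f$ is strictly increasing and equals $1$ at $y=1$. This proves the claim.

Hence there is exactly one solution on each line, and it satisfies $\Phi=0$. The remaining statements follow from Proposition~\ref{prop:monotone} and the implicit function theorem.
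\end{proof}

\section{Intersection with Schwarz' Families}\label{sec:junction}

By Lemma~\ref{lem:lines}, $\Phi$ vanishes on the line $\re\tau=r$. This is the trivial solution.

\begin{lemma}
The line $\re\tau=r$ represents surfaces of $\cD$.
\end{lemma}

\begin{proof}
On this line $\tau-r$ is imaginary, so $c(\tau)$ itself closes the periods. Taking $v=1/c$ and $\eta=\tau$ in the identity before \eqref{eq:ode}, we see that $c^2$ is a constant multiple of $(1-x^2)/x'(\tau)$. On $\re\tau=-1$ we have $x<-1$ and $\tau+1=icp_0(-x)$, so $c^2>0$. By periodicity, $x<-1$ and $c^2>0$ also on $\re\tau=1$. This is tD. As $x'$ is imaginary on $\re\tau=-1$, the constant is imaginary. On $\re\tau=1/2$, where $x$ is imaginary and $x'$ is real, $c^2$ is therefore imaginary. This is rPD.
\end{proof}

As in \cite{CW21a}, we find the junction by dividing out the trivial solution. The quotient $\Phi/(\re\tau-r)$ extends to the line as $\im(R'/R)$.

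\begin{proposition}\label{prop:junction}
The graph $\Gamma$ lies in $\cE_n$ and consists of points of multiplicity one. One of its ends is $q_*$, the other is $\tau=-1$, and $\rho$ maps $\Gamma$ bijectively onto $(0,\rho_*)$.
\end{proposition}

\begin{proof}
We have $\partial\Phi/\partial\re\tau=\im(R'/R)$. This tends to $-\pi\mu$ at infinity, so $\Phi>0$ in $\Omega$ for large $\im\tau$. For $n=4$ it tends to $+\infty$ as $\tau\to1$ in $\Omega$, because $\psi'/\psi$ is bounded there. So $\Phi<0$ in $\Omega$ near $\tau=1$. Hence, as $\re\tau\to r$, the graph accumulates at a point $\tau_*$ of the line $\re\tau=r$ with $0<\im\tau_*<\infty$.

Near $\tau_*$ the zero set of $\Phi$ is a star that contains the line and points off the line. So $R'(\tau_*)=0$, and $\Gamma$ ends at $\tau_*$ along an arc of the star. Being connected to $\cD$, the graph lies in $\cE_n$. By Proposition~\ref{prop:classical}, $\tau_*$ represents $q_*$.

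Since $R'\ne0$ on $\Gamma$, its points have multiplicity one, and $\rho$ is strictly monotone along it. The two ascending arcs at $q_*$ belong to $\cD$, so $\rho$ decreases from $\rho_*$. On the line $\re\tau=-1$ we have $\Phi=\pi-\arg(\tau-r)>0$. So the other end of $\Gamma$ is $\tau=-1$, where $x\to-1$. By Proposition~\ref{prop:limits}, $\rho\to0$ there.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Let $\bar\Gamma$ be the conjugate of $\Gamma$. By Proposition~\ref{prop:limits}, the ends of $\Gamma$ and $\bar\Gamma$ at $\rho=0$ have $\sigma\equiv\pm1/n$ with opposite signs, so they are different. The two arcs are disjoint: all their points have multiplicity one, so after a common point they would descend along the same path. Thus they provide two distinct points of $\cE_n$ for each $\rho<\rho_*$. By Theorem~\ref{thm:count} and Proposition~\ref{prop:classical},
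\[
\cE_n=\cD\cup\Gamma\cup\bar\Gamma ,
\]
and the rest of $\cE$ consists of H if $n=3$, and of tP and CLP if $n=4$.

The arcs $\Gamma$ and $\bar\Gamma$ represent congruent surfaces. The families tG and rGL of \cite{Che21} are connected families in $\cE$ that run from a saddle tower limit to $\cD$. So they coincide with $\Gamma$ up to congruence. This proves Theorem~\ref{thm:main}. The three parts of Theorem~\ref{thm:structure} are contained in Propositions~\ref{prop:classical} and~\ref{prop:junction} and Theorem~\ref{thm:unique}.
\end{proof}

\begin{remark}
The junction $\tau_*$ is the only solution of $(\tau-r)\psi'(\tau)=\psi(\tau)$ on the line $\re\tau=r$. The families H, tP and CLP have no bifurcation that retains the screw symmetry with its action on the sides. They may still bifurcate when this symmetry is broken; see \cite{KPS18,CW21a}.
\end{remark}

\begin{thebibliography}{MPR98}

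\bibitem[Che21]{Che21}
H.~Chen, \emph{Existence of the tetragonal and rhombohedral deformation families of the gyroid}, Indiana Univ. Math. J. \textbf{70} (2021), 1543--1576.

\bibitem[CT24]{CT24}
H.~Chen and M.~Traizet, \emph{Gluing Karcher--Scherk saddle towers I: triply periodic minimal surfaces}, J. Reine Angew. Math. \textbf{808} (2024), 1--47.

\bibitem[CW21a]{CW21a}
H.~Chen and M.~Weber, \emph{A new deformation family of Schwarz' D surface}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2785--2803.

\bibitem[CW21b]{CW21b}
H.~Chen and M.~Weber, \emph{An orthorhombic deformation family of Schwarz' H surfaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2057--2078.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[FH99]{FH99}
A.~Fogden and S.~T. Hyde, \emph{Continuous transformations of cubic minimal surfaces}, Eur. Phys. J. B \textbf{7} (1999), 91--104.

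\bibitem[FHL93]{FHL93}
A.~Fogden, M.~Haeberlein and S.~Lidin, \emph{Generalizations of the gyroid surface}, J. Phys. I France \textbf{3} (1993), 2371--2385.

\bibitem[GW96]{GW96}
K.~Gro\ss e-Brauckmann and M.~Wohlgemuth, \emph{The gyroid is embedded and has constant mean curvature companions}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 499--523.

\bibitem[KPS18]{KPS18}
M.~Koiso, P.~Piccione and T.~Shoda, \emph{On bifurcation and local rigidity of triply periodic minimal surfaces in $\R^3$}, Ann. Inst. Fourier \textbf{68} (2018), 2743--2778.

\bibitem[LL90]{LL90}
S.~Lidin and S.~Larsson, \emph{Bonnet transformation of infinite periodic minimal surfaces with hexagonal symmetry}, J. Chem. Soc. Faraday Trans. \textbf{86} (1990), 769--775.

\bibitem[Mee90]{Mee90}
W.~H. Meeks III, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ. Math. J. \textbf{39} (1990), 877--936.

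\bibitem[MPR98]{MPR98}
W.~H. Meeks III, J.~P\'erez and A.~Ros, \emph{Uniqueness of the Riemann minimal examples}, Invent. Math. \textbf{133} (1998), 107--132.

\bibitem[MR08]{MR08}
W.~H. Meeks III and H.~Rosenberg, \emph{Maximum principles at infinity}, J. Differential Geom. \textbf{79} (2008), 141--165.

\bibitem[Sch70]{Sch70}
A.~H. Schoen, \emph{Infinite periodic minimal surfaces without self-intersections}, NASA Technical Note D-5541, 1970.

\bibitem[Sch90]{Sch90}
H.~A. Schwarz, \emph{Gesammelte Mathematische Abhandlungen}, Vol.~1, Springer, Berlin, 1890.

\bibitem[Wey08]{Wey08}
A.~G. Weyhaupt, \emph{Deformations of the gyroid and Lidinoid minimal surfaces}, Pacific J. Math. \textbf{235} (2008), 137--171.

\end{thebibliography}

\end{document}
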